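\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^\top}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary count of the singular vector tuples\\ of a generic tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
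\maketitle

\begin{abstract}
We give a short proof of the theorem of Friedland and Ottaviani which counts
the singular vector tuples of a generic complex tensor, and asserts that they
are simple and have nonzero singular values. We show that under a diagonal
rescaling of the tensor these tuples turn into the critical points of the
associated multilinear form on the cells of the Segre product. B\'ezout's
theorem counts these points, one cell at a time. No vector bundles, Chern
classes or analysis of isotropic vectors are needed. We obtain the count for
partially symmetric tensors by the same argument.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 14N10, 15A18, 15A69, 65H10.

\noindent{\bf Key words.} Singular vector tuples, graded tensors, critical
points, multihomogeneous B\'ezout theorem, partially symmetric tensors.

\section{Introduction}\label{sec:intro}

Our purpose is to prove by elementary means the theorem of Friedland and
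Ottaviani \cite[Theorem 1]{FO} on the singular vector tuples of a generic
tensor. We start with the notation. A property holds for a \emph{generic} point
of $\C^N$ or $\R^N$ if it holds outside the zero set of some nonzero
polynomial. The words open, interior and near refer to the Euclidean topology.

Let $d\ge2$, $[d]:=\{1,\ldots,d\}$ and $\m=(m_1,\ldots,m_d)$ with $m_i\ge 2$.
The Segre product $\Pi(\m):=\P(\C^{m_1})\times\ldots\times\P(\C^{m_d})$ is a
compact complex manifold of dimension $n:=\sum_i(m_i-1)$. We represent its
points by tuples $\x=(\x_1,\ldots,\x_d)$ of nonzero vectors, whose coordinates
we number from zero: $\x_i=(x_{i,0},\ldots,x_{i,m_i-1})\trans$. We identify a
tensor $\cT=[a_{j_1,\ldots,j_d}]$ in
$\C^\m:=\C^{m_1}\otimes\ldots\otimes\C^{m_d}$ with the multilinear form
\[
f(\x)=\sum a_{j_1,\ldots,j_d}\,x_{1,j_1}\cdots x_{d,j_d}.
\]
Put $f_{i,j}:=\partial f/\partial x_{i,j}$. The vector
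$\nabla_if:=(f_{i,0},\ldots,f_{i,m_i-1})\trans$ is the contraction of $\cT$
with all of $\x_1,\ldots,\x_d$ except $\x_i$.

For a matrix $A$ we have $f=\x_1\trans A\x_2$. Its singular vector pairs solve
$A\x_2=\lambda_1\x_1$, $A\trans\x_1=\lambda_2\x_2$, and for a generic $A$ there
are $\min(m_1,m_2)$ of them. For any $d$, a point $\x\in\Pi(\m)$ is a
\emph{singular vector tuple} of $\cT$ \cite{Lim} if
\begin{equation}\label{svt}
\nabla_if(\x)=\lambda_i\x_i,\qquad i\in[d],
\end{equation}
for some $\lambda_i\in\C$. It has a \emph{nonzero singular value} if
$\lambda_1\cdots\lambda_d\ne0$. It is \emph{simple} if it has multiplicity one,
a Jacobian condition which we spell out in \S\ref{sec:count}.

\begin{theo}[Friedland--Ottaviani]\label{main}
Let $c(\m)$ be the coefficient of $\prod_{i\in[d]}t_i^{m_i-1}$ in
\begin{equation}\label{poly}
\prod_{i\in[d]}\frac{\hat t_i^{\,m_i}-t_i^{m_i}}{\hat t_i-t_i},
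\qquad \hat t_i=\sum_{j\in[d]\setminus\{i\}}t_j .
\end{equation}
A generic $\cT\in\C^\m$ has exactly $c(\m)$ singular vector tuples. Each of them
is simple and has a nonzero singular value. Consequently a generic
$\cT\in\R^\m$ has at most $c(\m)$ real singular vector tuples, each simple and
with a nonzero singular value.
\end{theo}

The proof in \cite{FO} obtains $c(\m)$ as the top Chern number of a vector
bundle on $\Pi(\m)$. The sections given by tensors do not generate this bundle
at the points where two or more of the $\x_i$ are isotropic. For this reason the
proof needs a stratified version of Bertini's theorem, which is then applied to
further bundles to exclude zero singular values. See \cite{MNS} for an extension
of that method to systems of tensors. Aluffi and Harris \cite{AH} derive a
different expression for the same number, viewed as a Euclidean distance degree,
from a general formula involving characteristic classes.

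Our proof follows the expansion of \eqref{poly}. Let $K$ be the set of integer
vectors $\kk=(k_1,\ldots,k_d)$ with $0\le k_i<m_i$. The $i$-th factor of
\eqref{poly} equals $\sum_{k=0}^{m_i-1}\hat t_i^{\,k}t_i^{m_i-1-k}$. Hence
\begin{equation}\label{sum}
c(\m)=\sum_{\kk\in K}b(\kk),\qquad
b(\kk):=\text{the coefficient of }\prod_it_i^{k_i}\text{ in }\prod_i\hat t_i^{\,k_i}.
\end{equation}
The set $K$ also indexes the standard affine cells of $\Pi(\m)$. We show that
for almost all $f$ the restriction of $f$ to the cell $\kk$ has $b(\kk)$
critical points. We then multiply each entry $a_{j_1,\ldots,j_d}$ by
$\eps^{j_1+\ldots+j_d}$. For small $\eps\ne0$ each of these critical points
gives one singular vector tuple of the rescaled tensor, and there are no others.
This gives all the assertions of Theorem \ref{main} at once. The only results we
use without proof are the implicit function theorem, the theorems of Sard and
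Fubini, and Chevalley's theorem on constructible sets.

We have not seen this argument in the literature, but its ingredients are known.
The expansion \eqref{sum} is used by Ekhad and Zeilberger \cite{EZ} to find the
generating function of $c(\m)$. The numbers $b(\kk)$ count block derangements,
and occur as root counts for Nash equilibria \cite{MM,Vid}. For $d=2$ our
rescaled tensors are graded matrices, whose singular vectors were studied by
Stewart \cite{Ste}. The limit $\eps\to0$ is an instance of the classical
degeneration of the diagonal of $\P(\C^m)\times\P(\C^m)$ into a union of
products of linear subspaces. Counting solutions by deforming a special system
is the basic idea of homotopy continuation, see for example \cite{MS}.

The paper is arranged as follows. In \S\ref{sec:systems} we collect standard
facts on polynomial systems on the Segre product. In \S\ref{sec:count} we prove
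Theorem \ref{main}. In \S\ref{sec:sym} we prove its partially symmetric version.
The results of \cite{FO} on best approximations are independent of Theorem
\ref{main}, and we do not discuss them.

\section{Polynomial systems on the Segre product}\label{sec:systems}

The material of this section is classical, and we include short proofs to keep
the paper self-contained. Here we allow $m_i=1$.

\subsection{Charts and cells}

For $\kk\in K$ let $U_\kk\subset\Pi(\m)$ be the chart where $x_{i,k_i}\ne0$ for
all $i$. On $U_\kk$ we normalize $x_{i,k_i}=1$ and use the other $n$ entries as
coordinates. The \emph{cell} $C_\kk\subset U_\kk$ consists of the points with
\[
\x_i=(x_{i,0},\ldots,x_{i,k_i-1},1,0,\ldots,0)\trans,\qquad i\in[d].
\]
It is an affine space of dimension $|\kk|:=\sum_ik_i$. Every point of $\Pi(\m)$
lies in exactly one cell, determined by the last nonzero coordinate of each
$\x_i$. The closure $\overline{C}_\kk=\prod_i\P(\C^{k_i+1})$ is the union of the
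cells $C_{\kk'}$ with $k_i'\le k_i$ for all $i$.

\subsection{Families of systems}

A \emph{system} is a finite list of polynomial equations, each homogeneous in
each $\x_i$. Its solutions are taken in $\Pi(\m)$. A solution of a system of $n$
equations is \emph{simple} if the Jacobian matrix at this solution, computed in
a chart, is invertible. This is unaffected by changing the chart or rescaling
the coordinates.

Let $E_w$ be a system whose coefficients are polynomials in $w\in\C^N$.

\begin{lemma}\label{perturb}
Suppose that for each solution $\xi$ of $E_{w_0}$ we are given a subsystem
$E^\xi_w$ of $n$ equations of $E_w$, such that $\xi$ is a simple solution of
$E^\xi_{w_0}$. Then $E_{w_0}$ has finitely many solutions. For $w$ near $w_0$
there are pairwise distinct points $\xi(w)$, continuous in $w$ and with
$\xi(w_0)=\xi$, such that $\xi(w)$ is a simple solution of $E_w^\xi$, and every
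solution of $E_w$ is one of the $\xi(w)$.
\end{lemma}

\begin{proof}
The solutions of $E_{w_0}$ form a compact set of isolated points, hence a finite
set. The implicit function theorem gives disjoint open sets $W_\xi\ni\xi$ such
that, for $w$ near $w_0$, the system $E_w^\xi$ has exactly one solution $\xi(w)$
in $W_\xi$, which is simple and continuous in $w$. If $E_w$ had solutions
outside $\bigcup W_\xi$ for a sequence $w\to w_0$, then by compactness so would
$E_{w_0}$.
\end{proof}

A set is \emph{constructible} if it is a finite union of sets $X\setminus Y$
with $X,Y$ Zariski closed. Finite unions, finite intersections and complements
of such sets are constructible. Chevalley's theorem \cite[Theorem 3.16]{Har}
says that the image of a constructible set under a regular map, in particular
under a projection, is constructible. For example, the set of $w$ for which
$E_w$ has at least $r$ distinct solutions is the projection of a constructible
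subset of $\C^N\times\Pi(\m)^r$. So the set of $w$ for which $E_w$ has exactly
$r$ solutions is constructible.

\begin{lemma}\label{generic}
A constructible subset of $\C^N$ with an interior point contains the complement
of the zero set of some nonzero polynomial.
\end{lemma}

\begin{proof}
A finite union of proper Zariski closed subsets of $\C^N$ has no interior point.
So one of the pieces $X\setminus Y$ has $X=\C^N$ and $Y\ne\C^N$.
\end{proof}

\subsection{B\'ezout's theorem}

We use the multihomogeneous B\'ezout theorem \cite[Chapter IV, \S2]{Sha} only
for simple solutions.

\begin{theo}\label{bezout}
Let $F_1=\ldots=F_n=0$ be a system in which $F_r$ has degree $e_{r,i}$ in
$\x_i$. If all its solutions are simple, then their number is the coefficient of
$\prod_it_i^{m_i-1}$ in $\prod_{r}(e_{r,1}t_1+\ldots+e_{r,d}t_d)$.
\end{theo}

\begin{proof}
By Lemma \ref{perturb} all nearby systems of the same degrees have the same
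number of solutions as the given one. By Lemma \ref{generic} so does a generic
system. It is therefore enough to count the solutions of one system of these
degrees whose solutions are all simple.

Let $F_r$ be a product of linear forms, $e_{r,i}$ of them in $\x_i$. Choose the
factors so that any $m_i$ or fewer of all the forms in $\x_i$ are linearly
independent. At a solution at least one factor of each $F_r$ vanishes, while at
most $m_i-1$ forms in $\x_i$ vanish. As $n=\sum_i(m_i-1)$, all these bounds are
equalities. Conversely, a choice of one factor from each $F_r$, with $m_i-1$
chosen factors in $\x_i$ for each $i$, determines one solution. It is simple,
because the chosen factors are independent and the others do not vanish there.
The stated coefficient counts these choices.
\end{proof}

\section{Singular vector tuples of a generic tensor}\label{sec:count}

Eliminating the $\lambda_i$ from \eqref{svt} gives the system
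\begin{equation}\label{minors}
x_{i,l}f_{i,j}-x_{i,j}f_{i,l}=0,\qquad i\in[d],\quad 0\le j<l<m_i.
\end{equation}
In any system indexed in this way, we call the $n$ equations with
$k_i\in\{j,l\}$ the \emph{$\kk$-subsystem}. On $U_\kk$ the $\kk$-subsystem of
\eqref{minors} reads $f_{i,j}-x_{i,j}f_{i,k_i}=0$ for $j\ne k_i$. So on $U_\kk$
it is already equivalent to \eqref{svt}.

A singular vector tuple in $U_\kk$ is \emph{simple} if it is a simple solution
of this subsystem. The functions $f_{i,j}-x_{i,j}f_{i,k_i}$ are the coordinates
of the class of $\nabla_if$ in $\C^{m_i}/\C\x_i$, in the basis given by the
standard vectors with index $j\ne k_i$. A change of $\kk$ multiplies them by an
invertible holomorphic matrix, so the definition does not depend on $\kk$. They
are the local components of the section by which simplicity is defined in
\cite{FO}, so the two definitions agree.

\begin{defn}
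A point $\xi\in C_\kk$ is a \emph{critical point} of $f$ if it is a critical
point of the polynomial $f|_{C_\kk}$, that is,
\begin{equation}\label{crit}
f_{i,j}(\xi)=0,\qquad i\in[d],\quad 0\le j<k_i.
\end{equation}
We call $f$ \emph{regular} if, for every $\kk\in K$ and every critical point
$\xi\in C_\kk$, we have $f(\xi)\ne0$ and the Hessian of $f|_{C_\kk}$ at $\xi$ is
invertible. (The single point of $C_{(0,\ldots,0)}$ is critical, and its empty
Hessian counts as invertible.)
\end{defn}

Consider Euler's identity $f=\sum_jx_{i,j}f_{i,j}$ at a critical point
$\xi\in C_\kk$. The terms with $j<k_i$ vanish by \eqref{crit}, and those with
$j>k_i$ vanish on $C_\kk$. Thus
\begin{equation}\label{euler}
f_{i,k_i}(\xi)=f(\xi),\qquad i\in[d].
\end{equation}

\begin{lemma}\label{exist}
Almost all $f\in\C^\m$, in the sense of Lebesgue measure, are regular.
\end{lemma}

\begin{proof}
It suffices to treat one cell $C_\kk$. Let $\z$ be its vector of coordinates and
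write $f|_{C_\kk}=\alpha+\bbeta\trans\z+h(\z)$, where $h$ has no terms of degree
less than two. Here $\alpha$, the entries of $\bbeta$ and the coefficients of
$h$ are distinct entries of the tensor. The critical points solve
$\nabla h(\z)=-\bbeta$, and the Hessian is the Jacobian matrix of $\nabla h$.

Fix $h$. By Sard's theorem \cite{Sar}, the values of $\nabla h$ at the points
where its Jacobian matrix is singular form a null set. So for almost all
$\bbeta$ the Hessian is invertible at every critical point. These points are
then isolated, hence countable, and they do not depend on $\alpha$. Thus $f$
vanishes at one of them for only countably many $\alpha$. The set of $f$ which
fail the condition on $C_\kk$ is constructible, hence measurable, and by
Fubini's theorem it is a null set.
\end{proof}

\begin{lemma}\label{cells}
A regular $f$ has exactly $b(\kk)$ critical points in $C_\kk$, and so $c(\m)$
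critical points in all.
\end{lemma}

\begin{proof}
View \eqref{crit} as a system of $|\kk|$ equations on
$\overline C_\kk=\prod_i\P(\C^{k_i+1})$. A solution $\xi$ lies in a cell
$C_{\kk'}$ with $k'_i\le k_i$ for all $i$, so it is a critical point in that
cell. If $k_i'<k_i$ for some $i$, then $f_{i,k_i'}(\xi)=0$ is one of the
equations, and \eqref{euler} gives $f(\xi)=0$. This contradicts regularity.

So the solutions are precisely the critical points in $C_\kk$. They are simple,
since the Jacobian matrix of \eqref{crit} on $C_\kk$ is the Hessian. For each
$i$ there are $k_i$ equations of degree zero in $\x_i$ and degree one in each of
the other vectors. By Theorem \ref{bezout} there are $b(\kk)$ solutions. The
total is $c(\m)$ by \eqref{sum}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $f\in\C^\m$ and $\eps\ne0$ define $f^\eps\in\C^\m$ by
\[
f^\eps(\uu)=f(\x),\qquad\text{where } x_{i,j}=\eps^ju_{i,j}.
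\]
This change of coordinates preserves each $U_\kk$, and
$f^\eps_{i,j}(\uu)=\eps^jf_{i,j}(\x)$. Write the equations \eqref{minors} for
$f^\eps$ in the coordinates $\x$ and multiply them by $\eps^{l-j}$. We obtain
\begin{equation}\label{family}
x_{i,l}f_{i,j}-\eps^{2(l-j)}x_{i,j}f_{i,l}=0,\qquad i\in[d],\quad 0\le j<l<m_i.
\end{equation}
This system is polynomial in $w=(f,\eps)$, so it also makes sense for $\eps=0$.
Choose a regular $g$ by Lemma \ref{exist}. We check the hypothesis of Lemma
\ref{perturb} at $w_0=(g,0)$.

At $w_0$ the system is $x_{i,l}g_{i,j}=0$ for $j<l$. On $C_\kk$ the last nonzero
coordinate of $\x_i$ is $x_{i,k_i}$, so there the system says that $g_{i,j}=0$
for $j<k_i$. Hence its solutions are the critical points of $g$, and by Lemma
\ref{cells} there are $c(\m)$ of them. Let $\xi\in C_\kk$ be one. On $U_\kk$ the
$\kk$-subsystem is
\[
x_{i,l}\,g_{i,k_i}=0\quad(l>k_i),\qquad\qquad g_{i,j}=0\quad(j<k_i).
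\]
By \eqref{euler} and regularity, $g_{i,k_i}(\xi)\ne0$. So the differentials at
$\xi$ of the first group of equations are nonzero multiples of the $dx_{i,l}$,
$l>k_i$, and their common kernel is the tangent space of $C_\kk$. On that space
the differentials of the second group form the Hessian of $g|_{C_\kk}$, which is
invertible. Thus $\xi$ is a simple solution of the $\kk$-subsystem.

Lemma \ref{perturb} now gives $c(\m)$ distinct points $\xi(w)$ for $w$ near
$w_0$, among which are all the solutions of \eqref{family}. If $\xi\in C_\kk$,
then $\xi(w)$ is a simple solution of the $\kk$-subsystem, and by continuity
$\xi(w)\in U_\kk$ and $f(\xi(w))\ne0$. For $\eps\ne0$ this means that $\xi(w)$,
written in the coordinates $\uu$, is a simple singular vector tuple of $f^\eps$
at which $f^\eps$ does not vanish.

Let $\cG\subset\C^\m$ be the set of forms which have exactly $c(\m)$ singular
vector tuples, all simple, and vanish at none of them. Fix a small $\eps\ne0$.
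We have shown that $f^\eps\in\cG$ for all $f$ near $g$. Since $f\mapsto f^\eps$
is a linear automorphism of $\C^\m$, the set $\cG$ has an interior point. It is
also constructible. Indeed, the forms with exactly $c(\m)$ tuples make up a
constructible set. From it we remove the projection of the constructible set of
pairs $(f,\x)$ where $\x$ is a singular vector tuple of $f$ which is not simple
or has $f(\x)=0$. By Lemma \ref{generic} a generic $f$ lies in $\cG$.

At a singular vector tuple of $f\in\cG$, Euler's identity gives
$\lambda_i\,\x_i\trans\x_i=f(\x)\ne0$. So every $\lambda_i$ is nonzero. Finally,
a nonzero polynomial on $\C^\m$ does not vanish identically on $\R^\m$. Hence a
generic real tensor lies in $\cG$, and its real singular vector tuples are among
its $c(\m)$ complex ones.
\end{proof}

We illustrate the count. For a matrix, $b(k_1,k_2)$ is $1$ if $k_1=k_2$ and $0$
otherwise, so $c(m_1,m_2)=\min(m_1,m_2)$. The value of $f$ at its critical point
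in $C_{(k,k)}$ is the $(k+1)$-st pivot of Gaussian elimination. For
$\m=(2,\ldots,2)$ the number $b(\kk)$ counts the permutations of $[d]$ whose set
of fixed points is $\{i: k_i=0\}$. Hence $c(2,\ldots,2)=d!$. Table \ref{tab}
shows how the $37$ tuples of a $3\times3\times3$ tensor are distributed among
the cells.

\begin{table}[ht]
\centering
$\begin{array}{l|ccccccc}
k_1k_2k_3\text{ up to order}&000&110&111&220&211&221&222\\ \hline
\text{number of cells}&1&3&1&3&3&3&1\\
b(\kk)&1&1&2&1&2&4&10
\end{array}$
\caption{The cells of $\Pi(3,3,3)$ with $b(\kk)\neq 0$}\label{tab}
\end{table}

\section{Partially symmetric tensors}\label{sec:sym}

Let $\bomega=(\omega_1,\ldots,\omega_p)$ consist of positive integers with sum
$d$, and let $\m'=(m_1',\ldots,m_p')$. Put
$\rS^{\bomega}:=\rS^{\omega_1}(\C^{m_1'})\otimes\ldots\otimes\rS^{\omega_p}(\C^{m_p'})$,
where $\rS^\omega(\C^m)$ is the space of symmetric $\omega$-mode tensors.
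Contracting $\cT\in\rS^{\bomega}$ with $\omega_i$ copies of $\x_i\in\C^{m_i'}$
for each $i\in[p]$ gives a polynomial $f(\x_1,\ldots,\x_p)$. This identifies
$\rS^{\bomega}$ with the space of all polynomials which are homogeneous of
degree $\omega_i$ in each $\x_i$.

If one copy of $\x_i$ is left out, the contraction is $\nabla_if/\omega_i$. So
the \emph{$\bomega$-symmetric singular vector tuples} of \cite[\S4]{FO} are the
points of $\Pi(\m')$ satisfying
\[
\nabla_if(\x)=\omega_i\lambda_i\x_i,\qquad i\in[p].
\]
They are again the solutions of \eqref{minors}, with $p,\m'$ in place of $d,\m$,
and simplicity is defined as before.

\begin{theo}[{\cite[\S4]{FO}}]\label{mainsym}
Let $c(\m',\bomega)$ be the coefficient of $\prod_{i\in[p]}t_i^{m_i'-1}$ in
\begin{equation}\label{polysym}
\prod_{i\in[p]}\frac{\hat t_i^{\,m_i'}-t_i^{m_i'}}{\hat t_i-t_i},
\qquad \hat t_i=\Big(\sum_{j\in[p]}\omega_jt_j\Big)-t_i .
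\end{equation}
A generic $\cT\in\rS^{\bomega}$ has exactly $c(\m',\bomega)$
$\bomega$-symmetric singular vector tuples. Each of them is simple and has
$\lambda_1\cdots\lambda_p\ne0$. The same holds for a generic real
$\cT\in\rS^{\bomega}$, which therefore has at most $c(\m',\bomega)$ real ones.
\end{theo}

\begin{proof}
In \S\ref{sec:count} we used the multilinearity of $f$ in three ways.

First, Lemma \ref{exist} needs $\alpha$, the entries of $\bbeta$ and the
coefficients of $h$ to be distinct coefficients of $f$. This remains true.
Distinct monomials of $f$ which do not vanish on $C_\kk$ restrict to distinct
monomials in $\z$, because the exponent of $x_{i,k_i}$ is determined by the
other exponents. As $\omega_i\ge1$, the constant $1$ and all the entries of $\z$
occur among these restrictions.

Second, Euler's identity is now $\omega_if=\sum_jx_{i,j}f_{i,j}$. So
\eqref{euler} becomes $f_{i,k_i}(\xi)=\omega_if(\xi)$, and we only used that
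$f_{i,k_i}(\xi)$ and $f(\xi)$ vanish together. The relation
$\lambda_i\x_i\trans\x_i=f(\x)$ is unchanged.

Third, $f_{i,j}$ now has degree $\omega_i-1$ in $\x_i$ and degree $\omega_l$ in
$\x_l$ for $l\ne i$. So Lemma \ref{cells} holds with $b(\kk)$ formed from the
$\hat t_i$ of \eqref{polysym}. As in \eqref{sum}, these numbers add up to
$c(\m',\bomega)$.

With these changes the proof of Theorem \ref{main} applies word for word.
\end{proof}

\begin{rem}
For symmetric tensors, that is $p=1$ and $m_1'=m$, the cell of dimension $k$
contains $(d-1)^k$ critical points. The total $1+(d-1)+\ldots+(d-1)^{m-1}$ is
the number of eigenvectors found by Cartwright and Sturmfels \cite{CS}.
\end{rem}

\end{document}
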